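\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{con}[prop]{Conjecture}

\newcommand{\p}{\partial}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Volume comparison by harmonic maps]{A short proof of the volume comparison for conformally compact manifolds with $R\geq -n(n-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Ji and Shi that a metric with scalar curvature $R\geq-n(n-1)$ near a strictly stable conformally compact Einstein metric has nonnegative renormalized volume, together with its rigidity statement. The Ricci flow is replaced by one harmonic diffeomorphism and one integral inequality. The proof works for all $n\geq3$ and needs smallness only in the unweighted $C^1$ norm.
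\end{abstract}

\maketitle

\section{Introduction}

A lower bound on scalar curvature, unlike one on Ricci curvature, gives no control of volume in general. Hyperbolic manifolds are expected to be an exception, according to a conjecture of Schoen \cite{S}.

\begin{con}
On a closed $n$-manifold, a hyperbolic metric has the least volume among all metrics with $R\geq-n(n-1)$.
\end{con}

For $n=3$ this follows from Perelman's work. Besson, Courtois and Gallot \cite{BCG} proved it for metrics $C^2$ close to the hyperbolic one, and Yuan \cite{Y} treated metrics $C^2$ close to a closed strictly stable Einstein metric. On noncompact manifolds one compares renormalized volumes, as Brendle and Chodosh \cite{BC} did in dimension three. McCormick \cite{Mc} has recently proved that the renormalized volume is nonnegative for all $3$-manifolds asymptotic to $\mathbb{H}^3$ with $R\geq-6$. For $n\geq4$, Hu, Ji and Shi \cite{HJS} proved the comparison and its rigidity for $C^1$ small perturbations of any strictly stable conformally compact Einstein metric. Their theorem is the subject of this paper.

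We first fix the setting. Let $M^n$ be the interior of a compact connected manifold $\bar M$ with boundary $\p M$, and let $x$ be a smooth defining function of $\p M$. All metrics are smooth in $M$. A metric $\tg$ is $C^{2,\alpha}$ conformally compact Einstein if $Ric(\tg)=-(n-1)\tg$ and $x^2\tg$ extends to a $C^{2,\alpha}$ metric on $\bar M$. Let $\rho$ be the $\tg$-distance to a nonempty compact set, for instance an essential set as in \cite{HJS}. We consider metrics $g$ such that
\begin{equation}\label{hyp}
\sup_M\big(|g-\tg|+|\tn g|\big)\leq\epsilon,\qquad |g-\tg|+|\tn g|=O(e^{-\tau\rho})
\end{equation}
for some $\tau>n-1$. Then $g-\tg$ is integrable, and the renormalized volume of \cite{BC,HJS} is the absolutely convergent integral
$$\V_{\tg}(g)=\int_M\left(d\mu_g-d\mu_{\tg}\right).$$

Let $L=\Delta_L+2(n-1)$, where $\Delta_L$ is the Lichnerowicz Laplacian of $\tg$. Its quadratic form on symmetric $2$-tensors is
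$$Q_{\tg}(u)=\int_M\left(|\tn u|^2-2\tilde R_{ikjl}u^{ij}u^{kl}\right)d\mu_{\tg},$$
with the convention $\tilde R_{ij}=\tg^{kl}\tilde R_{ikjl}$.

\begin{defi}
The metric $\tg$ is strictly stable if there is $\lambda>0$ such that $Q_{\tg}(u)\geq\lambda\|u\|^2_{L^2}$ for all symmetric $2$-tensors $u\in W^{1,2}(M,\tg)$.
\end{defi}

Our tool is the following choice of gauge, for which stability is not needed.

\begin{thm}\label{gauge}
Let $(M^n,\tg)$, $n\geq3$, be $C^{2,\alpha}$ conformally compact Einstein. There are $\epsilon_0,C>0$, depending only on $n$ and $\tg$, with the following property. If $g$ satisfies \eqref{hyp} with $0<\epsilon\leq\epsilon_0$, then there is a smooth harmonic diffeomorphism $\Phi:(M,g)\to(M,\tg)$ such that, with $b=\Phi^*\tg$,
\begin{enumerate}
\item[(i)] $|g-b|_b\leq C\epsilon$ and $g-b\in W^{1,1}(M,b)\cap W^{1,2}(M,b)$;
\item[(ii)] $\V_b(g)=\V_{\tg}(g)$;
\item[(iii)] $\Phi$ extends to a $C^1$ diffeomorphism of $\bar M$ with $\Phi|_{\p M}=id$.
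\end{enumerate}
\end{thm}

From it we deduce the volume comparison and its rigidity.

\begin{thm}\label{main}
Let $(M^n,\tg)$, $n\geq3$, be a strictly stable $C^{2,\alpha}$ conformally compact Einstein manifold. There is $\epsilon=\epsilon(n,\tg)>0$ such that every metric $g$ satisfying \eqref{hyp} and $R(g)\geq-n(n-1)$ has
$$\V_{\tg}(g)\geq0.$$
\end{thm}

\begin{thm}\label{rigidity}
If $\V_{\tg}(g)=0$ in Theorem \ref{main}, then $g=\Phi^*\tg$ for a $C^\infty$ diffeomorphism $\Phi$ of $M$ which extends to a $C^1$ diffeomorphism of $\bar M$ with $\Phi|_{\p M}=id$.
\end{thm}

The model case is included.

\begin{thm}\label{hyperbolic}
Theorems \ref{main} and \ref{rigidity} hold for hyperbolic space of any dimension $n\geq3$, with $\epsilon=\epsilon(n)$.
\end{thm}

The last three theorems are proved in \cite{HJS} for $n\geq4$, assuming for a given $\tau>n-1$ that the $C^1$ norm of $g-\tg$ with weight $e^{\tau\rho}$ is small. That assumption implies \eqref{hyp}, in which the constant in $O(e^{-\tau\rho})$ is arbitrary. The proof there establishes long-time existence and convergence of the normalized Ricci-DeTurck flow. It then proves decay in space and time for the metric and two of its derivatives, for the DeTurck field and for the scalar curvature, and finally monotonicity of the volume. We use none of these steps, and we do not reprove the convergence of the flow.

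A second approach is due to Dahl, Kr\"oncke and McCormick \cite{DKM} and to Kr\"oncke and Yudowitz \cite{KY}. It goes through a renormalized expander entropy and a slice theorem, and it also applies to some backgrounds which are not strictly stable. Its comparison theorems assume that at least two derivatives of $g-\tg$ are small, so they do not contain the $C^1$ statement.

Our argument is as follows. Write $d\mu_g=e^fd\mu_b$ and $u=g-b$. Since $\Phi$ is harmonic, second derivatives of $u$ enter $R(g)$ only through the term $-\Delta_gf$. Integration against the explicit weight $e^{f/2}$ then gives
\begin{equation}\label{key}
\begin{split}
2(n-1)\V_{\tg}(g)={}&\int_M\big(R(g)+n(n-1)\big)e^{f/2}d\mu_b\\
&+\frac14Q_b(u)+O\big(\epsilon\|u\|^2_{W^{1,2}(M,b)}\big),
\end{split}
\end{equation}
and strict stability yields the inequality and the rigidity at once. No conformal change, decomposition of tensors or Fredholm theory on $M$ is needed.

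The idea of expanding the scalar curvature to second order in a good gauge is not new. It appears in Fischer and Marsden \cite{FM} and in the closed case \cite{BCG,Y}. Harmonic coordinates were used to prove positivity of mass near the flat metric by Choquet-Bruhat and Marsden \cite{CM} and by Bartnik \cite{B}, and Barzegar, Chru\'sciel and Nguyen \cite{BCN} carried Bartnik's argument over to the mass near hyperbolic space. These last two papers are the closest to ours in method. For the harmonic map gauge and weighted maximum principles on conformally compact manifolds, see Graham and Lee \cite{GL} and Chru\'sciel, Delay, Lee and Skinner \cite{CDLS}. What we add is formula \eqref{key} and a direct construction of the gauge under the hypothesis \eqref{hyp}.

Section 2 contains the proof of Theorem \ref{gauge}, and Section 3 the proofs of \eqref{key} and of Theorems \ref{main}--\ref{hyperbolic}. Norms refer to $\tg$ unless we say otherwise, and $|T|_1=|T|+|\tn T|$ for a tensor $T$. The defining function $x$ is fixed once and for all. Constants $C,C_1,c$ depend only on $n$ and $\tg$, and $\epsilon$ is always taken small in terms of $n$ and $\tg$.

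\section{Existence and Decay of the Harmonic Gauge}

We use two standard facts about $\tg$. The first is that it has bounded geometry. Indeed its curvature is bounded and its injectivity radius is positive \cite{Lee}, and the Einstein equation then bounds all derivatives of the curvature (see \cite[Section 2]{KY}). Hence there is $r_0>0$ such that, in normal coordinates on $B(y,2r_0)$, the functions $\tg_{ij}$, $\tg^{ij}$ and their derivatives of each order are bounded independently of $y$ \cite{E}. We write $B_y=B(y,r_0)$.

The second concerns $r=-\log x$. With $\bar g=x^2\tg$, the Einstein equation forces $|\tn r|=|dx|_{\bar g}=1+O(x)$, and the conformal change formula gives
$$\tn^2r=|\tn r|^2\tg-dr\otimes dr-x^{-1}\bar\nabla^2x,$$
where the last term has norm $O(x)$. Thus $r-\rho$, $\tn r$ and $\tn^2r$ are bounded, while $|\tn r|\to1$ and $\tilde\Delta r\to n-1$ at infinity. Also $e^{-\delta r}$ is integrable for $\delta>n-1$, because $d\mu_{\tg}=x^{-n}d\mu_{\bar g}$.

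Let $g$ satisfy \eqref{hyp}. We begin with a barrier adapted to $g$.

\begin{lem}\label{barrier}
There is a smooth integrable function $w:M\to(0,1]$, tending to zero at infinity, such that
$$|g-\tg|_1\leq2\epsilon w,\qquad|\tn w|\leq Cw,\qquad g^{ij}\tn_i\tn_jw\leq w.$$
\end{lem}

\begin{proof}
Fix $\delta$ with $n-1<\delta<\min\{\tau,n-1+\frac1{2n}\}$. For $s\in(0,1]$ let $w=(1+se^r)^{-\delta}$ and $\theta=se^r/(1+se^r)\in(0,1)$. Then $\tn w=-\delta\theta w\,dr$ and
$$\tn^2w=w\left[\big(\delta^2\theta^2-\delta\theta(1-\theta)\big)dr\otimes dr-\delta\theta\,\tn^2r\right].$$
Hence $|\tn w|+|\tn^2w|\leq Cw$, and
$$\frac{\tilde\Delta w}{w}\leq\theta\left(\delta^2|\tn r|^2-\delta\tilde\Delta r\right),\qquad\frac{|g-\tg|_1}{w}\leq(1+e^r)^\delta|g-\tg|_1.$$
At infinity, $\delta^2|\tn r|^2-\delta\tilde\Delta r$ tends to $\delta(\delta-n+1)<\frac12$, and $(1+e^r)^\delta|g-\tg|_1$ tends to zero. So $\tilde\Delta w\leq\frac12w$ and $|g-\tg|_1\leq2\epsilon w$ outside a compact set which does not depend on $s$. On that set $\theta\to0$ and $w\to1$ uniformly as $s\to0$, so both inequalities hold everywhere once $s$ is small. Finally $g^{ij}\tn_i\tn_jw\leq(\frac12+C\epsilon)w\leq w$.
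\end{proof}

For vector fields $X$ define, with $p=2n$,
$$PX=g^{ij}\tn_i\tn_jX-(n-1)X,\qquad\|X\|_w=\sup_{y\in M}\frac{\|X\|_{W^{2,p}(B_y)}}{w(y)}.$$
The Sobolev inequality on $B_y$ gives $|X|_1\leq C\|X\|_w\,w$.

\begin{lem}\label{linear}
If $F$ is a smooth vector field and $|F|\leq aw$ for a constant $a$, then $PX=F$ has a smooth solution with $\|X\|_w\leq Ca$.
\end{lem}

\begin{proof}
Suppose that $PX=F$ on a smooth compact domain $\Omega$, with $X=0$ on $\p\Omega$, and let $m=\max_\Omega|X|/w$. If $m>0$, then $|X|-mw$ attains its maximum $0$ at an interior point, where $X\neq0$. At that point Kato's inequality and Lemma \ref{barrier} give
$$(n-1)mw-aw\leq\frac{\langle g^{ij}\tn_i\tn_jX,X\rangle}{|X|}\leq g^{ij}\tn_i\tn_j|X|\leq m\,g^{ij}\tn_i\tn_jw\leq mw.$$
Since $n\geq3$, we get $|X|\leq aw$. In particular the Dirichlet problem on $\Omega$ has trivial kernel, so it is solvable by the Fredholm alternative.

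In normal coordinates $P$ has the scalar principal part $g^{ij}\p_i\p_j$, with $g^{ij}$ uniformly elliptic and bounded in $C^1$, and its other coefficients are bounded. So we have the interior estimate
$$\|X\|_{W^{2,p}(B_y)}\leq C\sup_{B(y,2r_0)}\big(|PX|+|X|\big)$$
whenever $B(y,2r_0)\subset\Omega$ (see \cite[Theorem 9.11]{GT}, whose proof is unchanged by coupling in the lower order terms). The right side is at most $Caw(y)$, because $|\tn\log w|\leq C$. Now let $\Omega$ exhaust $M$ and pass to a subsequence converging weakly in $W^{2,p}_{loc}$. The limit is smooth by elliptic regularity.
\end{proof}

We look for the harmonic map in the form $\Phi(y)=\exp_yX(y)$, where $\exp$ is the exponential map of $\tg$.

\begin{lem}\label{equation}
There is $c>0$ such that, for $|X|_1\leq c$, the map $\Phi:(M,g)\to(M,\tg)$ is harmonic if and only if $PX=N(X)$. Here $N(X)(y)$ is a smooth function of $y$, $X(y)$ and $\tn X(y)$, and for $|X|_1,|Y|_1\leq c$,
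$$|N(0)|\leq C\epsilon w,\qquad|N(X)-N(Y)|\leq C\big(\epsilon+|X|_1+|Y|_1\big)|X-Y|_1.$$
\end{lem}

\begin{proof}
Let $T(y)\in T_yM$ be the vector which $(d\exp_y)_{X(y)}$ maps to the tension field of $\Phi$ at $y$, and put $N(X)=PX-T$. Use $\tg$-normal coordinates $z$ centered at $y$ in both the domain and the target. At $z=0$,
\begin{equation}\label{tension}
T^k=g^{ij}\left(\p_i\p_j\Phi^k+\tilde\Gamma^k_{lm}(\Phi)\p_i\Phi^l\p_j\Phi^m\right)-V^l\p_l\Phi^k,
\end{equation}
where $V^l=g^{ij}(\Gamma^l_{ij}-\tilde\Gamma^l_{ij})$ satisfies $|V|\leq C|\tn g|\leq C\epsilon w$.

We have $\exp_z(v)=z+v+E(z,v)$, where $E(z,v)=O(|v|^2)$, $E(0,v)=0$, and the derivatives of $E$ are bounded independently of $y$. Let $q$ denote any smooth function of $(X(y),\tn X(y))$ which vanishes at the origin together with its first derivatives, and whose second derivatives are bounded by $C$. Since $\p_vE(0,v)=0$, at $z=0$ we find
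$$\Phi=X,\qquad\p_i\Phi^k=\delta_i^k+\tn_iX^k+q,\qquad\p_i\p_j\Phi^k=\p_i\p_jX^k+q.$$
Moreover $\p_i\p_jX^k=\tn_i\tn_jX^k-\p_i\tilde\Gamma^k_{jl}X^l$ there. So the bracket in \eqref{tension} equals
$$\tn_i\tn_jX^k+\left(\p_l\tilde\Gamma^k_{ij}-\p_i\tilde\Gamma^k_{jl}\right)X^l+q.$$
The middle term is the $k$-th component of $\tilde R(X,\p_i)\p_j$, whose $\tg$-trace in $i,j$ is $Ric(\tg)(X)=-(n-1)X$. Therefore
$$N(X)=V+\tn_VX-\left(g^{ij}-\tg^{ij}\right)\tilde R(X,\p_i)\p_j+q,$$
and both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauge}]
Put $X_0=0$, and use Lemma \ref{linear} to solve successively
$$PX_1=N(0),\qquad P(X_{k+1}-X_k)=N(X_k)-N(X_{k-1}).$$
Then $\|X_1\|_w\leq C_1\epsilon$. If $\|X_{k-1}\|_w,\|X_k\|_w\leq2C_1\epsilon$, then Lemma \ref{equation} and $w\leq1$ give
$$\|X_{k+1}-X_k\|_w\leq C\epsilon\|X_k-X_{k-1}\|_w\leq\tfrac12\|X_k-X_{k-1}\|_w.$$
By induction $\|X_{k+1}-X_k\|_w\leq2^{-k}C_1\epsilon$ for all $k$. Since $PX_{k+1}=N(X_k)$, the limit $X$ satisfies $PX=N(X)$ and $\|X\|_w\leq2C_1\epsilon$. In particular $|X|_1\leq C\epsilon w$. As $X\in W^{2,p}_{loc}\subset C^{1,1/2}_{loc}$, Schauder theory shows that $X$ is smooth. Thus $\Phi=\exp X$ is a smooth harmonic map.

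In normal coordinates, $b_{ij}-\tg_{ij}$ is a smooth function of $(z,X,\p X)$ with uniformly bounded derivatives, and it vanishes when $X$ and $\p X$ do. Hence
\begin{equation}\label{best}
|b-\tg|\leq C|X|_1\leq C\epsilon w,\qquad|\tn b|\leq C\big(|X|_1+|\tn^2X|\big).
\end{equation}
So $b$ is a complete metric, and the local isometry $\Phi:(M,b)\to(M,\tg)$ is a covering map. It is homotopic to the identity through $\exp(tX)$, hence surjective on $\pi_1$, hence a diffeomorphism.

(i) Let $\psi=|X|_1+|\tn^2X|$. By H\"older's inequality, $\int_{B_y}(\psi+\psi^2)d\mu_{\tg}\leq Cw(y)$. Integrate this in $y$. Since $w$ is integrable and the volumes of the balls $B_y$ are bounded below, Fubini's theorem gives $\psi\in L^1\cap L^2$. Now (i) follows from \eqref{best}, Lemma \ref{barrier} and the bound $|\nabla^bg|\leq C(|\tn g|+|\tn b|)$.

(ii) The cutoff functions
\begin{equation}\label{cutoff}
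\chi_k=\max\{1-\rho/k,0\}
\end{equation}
have compact support, are $\frac1k$-Lipschitz and increase to $1$. By change of variables, $\int\chi_k\,d\mu_{\tg}=\int\chi_k\circ\Phi\,d\mu_b$. Hence
$$\left|\int_M\chi_k\,(d\mu_b-d\mu_{\tg})\right|=\left|\int_M(\chi_k-\chi_k\circ\Phi)\,d\mu_b\right|\leq\frac1k\int_M|X|\,d\mu_b.$$
Both $|X|$ and $|b-\tg|$ are integrable, so letting $k\to\infty$ gives $\V_{\tg}(b)=0$. This is (ii).

(iii) Work in a chart of $\bar M$ at a boundary point. Along the geodesic $\exp_y(tX(y))$, $0\leq t\leq1$, the function $x$ is comparable to $x(y)$. The geodesic has Euclidean length $O(x|X|)$ and the Christoffel symbols of $\tg$ are $O(1/x)$, so parallel transport along it has matrix $I+O(|X|)$. By the Jacobi equation, $d\Phi_y$ differs from this parallel transport by $O(|X|_1)$. Thus $\Phi(y)-y\to0$ and $d\Phi_y\to I$ as $y\to\p M$. The extension of $\Phi$ by the identity on $\p M$ is therefore a $C^1$ bijection of $\bar M$ with invertible differential.
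\end{proof}

\section{Proof of the Volume Comparison and Rigidity}

Let $\tg$ and $g$ be as in Theorem \ref{main}, and let $b=\Phi^*\tg$ be given by Theorem \ref{gauge}. Then the identity map $(M,g)\to(M,b)$ is harmonic. Being isometric to $\tg$, the metric $b$ is Einstein and strictly stable, with the same $\lambda$ and the same curvature bound. In this section $\nabla$, $R_{ikjl}$, norms and contractions refer to $b$ unless marked with $g$, and we compute in $b$-orthonormal frames. The constants in $O(\cdot)$ depend only on $n$ and $\tg$. Put
$$u=g-b,\qquad d\mu_g=e^fd\mu_b,\qquad\phi=e^{-f/2},\qquad S=R(g)+n(n-1).$$

\begin{lem}\label{pointwise}
At every point of $M$,
\begin{equation*}
\begin{split}
(S\phi-2\Delta_g\phi)e^f={}&2(n-1)(e^f-1)-\frac14|\nabla u|^2\\
&+\frac12\left(\nabla_ku_{ij}\nabla_ju_{ik}-|\dv u|^2-(n-1)|u|^2\right)\\
&+O\left(|u|^3+|u||\nabla u|^2\right).
\end{split}
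\end{equation*}
\end{lem}

\begin{proof}
The difference $A=\nabla^g-\nabla$ of the two connections is
$$A^k_{ij}=\tfrac12g^{kl}\left(\nabla_iu_{jl}+\nabla_ju_{il}-\nabla_lu_{ij}\right),$$
and $A^k_{kl}=\frac12g^{ij}\nabla_lu_{ij}=\nabla_lf$. Harmonicity of the identity map means that $g^{ij}A^k_{ij}=0$, or equivalently
\begin{equation}\label{df}
\nabla_lf=g^{ij}\nabla_iu_{jl}.
\end{equation}
The two Ricci tensors are related by
$$-(n-1)b_{ij}=Ric(g)_{ij}-\nabla^g_kA^k_{ij}+\nabla^g_iA^k_{kj}+A^k_{kl}A^l_{ij}-A^k_{il}A^l_{jk}.$$
When we take the trace with $g^{ij}$, the second and fourth terms on the right vanish, and we get
$$S=(n-1)(n-\tr_gb)-\Delta_gf+g^{ij}A^k_{il}A^l_{jk}.$$
Since $2\Delta_g\phi=\phi\left(-\Delta_gf+\frac12|df|_g^2\right)$, this is the exact identity
\begin{equation}\label{exact}
(S\phi-2\Delta_g\phi)e^f=e^{f/2}\left[(n-1)(n-\tr_gb)+g^{ij}A^k_{il}A^l_{jk}-\tfrac12|df|_g^2\right].
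\end{equation}

We expand the three terms on the right. Let $e^{a_1},\dots,e^{a_n}$ be the eigenvalues of $g$ with respect to $b$. Then $2f=\sum a_i$ and
$$n-\tr_gb=\sum_i(1-e^{-a_i})=2f-\tfrac12|u|^2+O(|u|^3).$$
The weight was chosen because $fe^{f/2}=e^f-1+O(|f|^3)$. It follows that
$$e^{f/2}(n-\tr_gb)=2(e^f-1)-\tfrac12|u|^2+O(|u|^3).$$
Next, fix $i$ and regard $A^k_{il}$ as a matrix in $k,l$. Up to $O(|u||\nabla u|)$, its symmetric part is $\frac12\nabla_iu_{kl}$ and its skew part is $\frac12(\nabla_lu_{ik}-\nabla_ku_{il})$. Hence, up to $O(|u||\nabla u|^2)$, the term $e^{f/2}g^{ij}A^k_{il}A^l_{jk}$ equals
$$\frac14|\nabla u|^2-\frac14\sum_{i,k,l}(\nabla_lu_{ik}-\nabla_ku_{il})^2=-\frac14|\nabla u|^2+\frac12\nabla_ku_{ij}\nabla_ju_{ik}.$$
Finally, \eqref{df} gives $e^{f/2}|df|_g^2=|\dv u|^2+O(|u||\nabla u|^2)$. Substituting the three expansions in \eqref{exact} proves the lemma.
\end{proof}

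\begin{prop}\label{integral}
Formula \eqref{key} holds, and there is $c=c(n,\tg)>0$ such that
$$2(n-1)\V_{\tg}(g)\geq\int_MSe^{f/2}d\mu_b+c\,\|g-\Phi^*\tg\|^2_{W^{1,2}(M,b)}.$$
\end{prop}

\begin{proof}
For a symmetric $2$-tensor $v$, the Ricci identity reads
$$\nabla_k\nabla_jv_{ik}=\nabla_j\nabla_kv_{ik}-(n-1)v_{ij}-R_{ikjl}v_{kl}.$$
If $v$ has compact support, we multiply by $v_{ij}$ and integrate by parts to get
\begin{equation}\label{parts}
\int_M\left(\nabla_kv_{ij}\nabla_jv_{ik}-|\dv v|^2-(n-1)|v|^2\right)d\mu_b=\int_MR_{ikjl}v_{ij}v_{kl}\,d\mu_b.
\end{equation}
Since $b$ is complete with bounded curvature, \eqref{parts} extends by density to all $v\in W^{1,2}$, and in particular to $u$.

By Theorem \ref{gauge}(i), each term on the right side in Lemma \ref{pointwise} is integrable against $d\mu_b$. By \eqref{parts}, the integral of the right side is
$$2(n-1)\V_b(g)-\frac14Q_b(u)+O\left(\epsilon\|u\|^2_{W^{1,2}}\right).$$
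To integrate the left side we use the cutoffs \eqref{cutoff}. We have
$$\left|\int_M\chi_k\Delta_g\phi\,d\mu_g\right|=\left|\int_M\langle d\chi_k,d\phi\rangle_g\,d\mu_g\right|\leq\frac Ck\int_M|\nabla u|\,d\mu_b\longrightarrow0.$$
Since $S\geq0$, monotone convergence gives $\int\chi_kS\phi\,d\mu_g\to\int Se^{f/2}d\mu_b$. This limit is therefore finite, and \eqref{key} follows because $\V_b(g)=\V_{\tg}(g)$.

Strict stability gives $Q_b(u)\geq\lambda\|u\|^2_{L^2}$, and the curvature bound gives $\|\nabla u\|^2_{L^2}\leq Q_b(u)+C\|u\|^2_{L^2}$. Together they yield $Q_b(u)\geq8c\|u\|^2_{W^{1,2}}$ for some $c=c(n,\tg)>0$. For small $\epsilon$ the error term in \eqref{key} is at most $c\|u\|^2_{W^{1,2}}$ in absolute value, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both terms on the right in Proposition \ref{integral} are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
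If $\V_{\tg}(g)=0$, then Proposition \ref{integral} gives $g=\Phi^*\tg$. The extension to $\bar M$ is provided by Theorem \ref{gauge}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
It is well known that hyperbolic space is strictly stable, and \eqref{parts} gives the usual proof. Here $R_{ikjl}v_{ij}v_{kl}=|v|^2-(\tr v)^2$. Since $|\nabla v|^2\geq\nabla_kv_{ij}\nabla_jv_{ik}$, formula \eqref{parts} for the hyperbolic metric $\tg$ gives
$$Q_{\tg}(v)\geq\int_M\left((n-1)|v|^2-R_{ikjl}v_{ij}v_{kl}\right)d\mu_{\tg}\geq(n-2)\|v\|^2_{L^2}.$$
So Theorems \ref{main} and \ref{rigidity} apply for every $n\geq3$.
\end{proof}

\end{document}
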